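\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\z}{\mathbf z}

\title{Monotonicity of Graph Reconstruction\\ from Unlabeled Edge Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph. As its vertices range over $\CC^d$, its squared edge lengths sweep out an algebraic variety, the $d$-dimensional measurement variety of $G$. The graph is fully reconstructible in $\CC^d$ if no other graph has this variety. Equivalently, $G$ can be recovered from the unlabeled edge lengths of a generic framework. We prove that the measurement variety in one dimension determines the measurement varieties in all higher dimensions. It follows that a graph that is reconstructible in $\CC^d$ is reconstructible in every lower dimension. We also prove that reconstructibility survives the addition of any edge that does not increase the rank of the rigidity matroid, which answers a question of Garamv\"olgyi, Gortler and Jord\'an.

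Finally, we determine the fully reconstructible complete bipartite graphs in every dimension $d\ge2$. This extends a computer-assisted theorem of Bernstein and Gortler on $K_{5,5}$ in $\CC^3$, and the proof uses no computation.
\end{abstract}

\section{Introduction}

Consider a network of sensors at generic positions in $d$-dimensional space, in which some pairs of sensors measure their distance. The pairs that do so are the edges of a graph $G$. Suppose that we receive the measured distances as a bare list of numbers, with no record of which pair produced which number. Can we tell what $G$ is, and which number belongs to which edge?

The only information about $G$ in such a list is the set of algebraic relations among its entries. These relations cut out the \emph{measurement variety} $M_{d,G}$, and $G$ is called \emph{fully reconstructible} in $\CC^d$ when this variety determines it. For $d=1$ and $d=2$ the fully reconstructible graphs are known. For $d\ge3$ there is no characterization, and even simple formal properties of the class have been unclear. In particular, Garamv\"olgyi, Gortler and Jord\'an \cite[Section 4.3]{GGJ} raised the issue of its monotonicity.

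One expects two kinds of monotonicity. Points in a lower dimension have fewer degrees of freedom, so their distances satisfy more relations, and reconstruction should become easier. Likewise, measuring one more distance should not hurt, provided that the new number is algebraically related to the old ones. Neither statement is formal, since a competing graph also gains relations. Rigidity and global rigidity do pass to lower dimensions, but this does not help: for $d\ge3$, a reconstructible graph need not be globally rigid.

We prove both statements. The main step is to compute the second fundamental form of $M_{d,G}$. It is a direct sum of $d$ copies of one system of quadratic forms, one copy for each spatial coordinate. The Krull--Schmidt theorem lets us cancel the factor $d$, and a single copy contains exactly what is needed to pass to dimension $d+1$. The argument applies to any quadratic map, so it also covers low-rank matrix completion.

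We then settle the reconstruction problem for complete bipartite graphs, the basic family in which reconstructibility is not explained by global rigidity. We do not characterize all fully reconstructible graphs for $d\ge3$, and we do not address the question on edge deletion in \cite[Question 4.11]{GGJ}.

\section{Idea Overview}

\subsection{Earlier work}

Boutin and Kemper \cite{BK} proved that a generic configuration of $n\ge d+2$ points is determined by the unlabeled list of all of its pairwise distances. Gortler, Theran and Thurston \cite{GTT} extended this to globally rigid graphs with a known number of vertices. Garamv\"olgyi and Jord\'an \cite{GJ} began the systematic study of reconstructible graphs. The best general sufficient condition is the following.

\begin{theorem}[\cite{GGJ}]\label{thm:ggj}
Let $d\ge2$. A graph on at least $d+2$ vertices that is generically globally rigid in $\RR^d$ is fully reconstructible in $\CC^d$.
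\end{theorem}

For $d=2$ the converse holds for graphs on at least four vertices. For $d=1$, a graph on at least four vertices is fully reconstructible exactly when it is $3$-connected, by Whitney's theorem \cite{Wh}; see \cite{GJ,GGJ}. For $d\ge3$, further examples come from gluing \cite{GGJ}. Bernstein and Gortler \cite{BG} showed that $K_{5,5}$, which is covered by neither method, is fully reconstructible in $\CC^3$. Their proof enumerates the possible competing graphs by computer.

\subsection{Changing the dimension}

A squared length is a sum over coordinates, so $M_{d,G}$ is the closure of the set of sums of $d$ points of $M_{1,G}$. Hence $M_{d,G}$ determines $M_{2d,G}$, $M_{3d,G}$, and so on. This shows that reconstructibility descends from a dimension to its divisors. The low-dimensional characterizations handle descent to dimensions $1$ and $2$. The first case left open is descent from dimension $4$ to dimension $3$.

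To get from $M_{d,G}$ to $M_{d+1,G}$ we would like to add one more point of $M_{1,G}$. But $M_{d,G}$ does not determine $M_{1,G}$, so we work with tangent hyperplanes instead. These correspond to equilibrium stresses \cite{Con,GHT}, and together they form the dual variety, studied for measurement varieties in \cite{Gar}. A stress in dimension $d+1$ is a stress $\omega$ in dimension $d$ whose stress matrix $\Omega_\omega$ also kills the new coordinate vector. So it is enough to recover the linear family $\omega\mapsto\Omega_\omega$, up to its common kernel and a change of basis.

The second fundamental form, a classical invariant of a variety \cite{GH}, gives us the family $\omega\mapsto\Omega_\omega^{\oplus d}$. A linear family of matrices is a module over a finite-dimensional algebra, and so the exponent $d$ can be cancelled.

\subsection{Adding an edge}

If $G$ is reconstructible, then any competitor of $G+uv$ has the form $G+u'v'$. It was shown in \cite[Section 4.3]{GGJ} that $G+uv$ is reconstructible when the edge lengths of $G$ determine the distance between $u$ and $v$ uniquely. We need only that they determine it up to finitely many choices. The two graphs then share a stress that is non-zero on the new edge. The symmetry of the stress matrix forces the segments $uv$ and $u'v'$ to be parallel in a generic configuration, so they coincide.

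\subsection{Complete bipartite graphs}

As observed for $K_{5,5}$ in \cite{BG}, the squared lengths of $K_{a,b}$ satisfy a determinantal rank condition. We show that any competitor must satisfy the corresponding rank-one condition on the line. Unique factorization then shows that it has all the $4$-cycles of $K_{a,b}$, and this identifies it.

\section{Definitions and Main Results}

Graphs are finite and simple, and have at least one edge. A vector $\omega\in\CC^E$ is identified with the linear functional $s\mapsto\sum_e\omega_es_e$. The algebraic facts that we use are collected in Appendix~\ref{sec:app}.

\begin{definition}
Let $E$ be a finite set. A \emph{graph on $E$} is a graph $G$ whose edges are labeled bijectively by $E$. Two graphs on $E$ are \emph{the same} if some isomorphism between them preserves the labels.

We orient each edge arbitrarily. For $x\in\CC^{V(G)}$ and an edge $e$ from $u$ to $v$, we write $x_e:=x(u)-x(v)$.
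\end{definition}

\begin{definition}
A \emph{configuration} in $\CC^d$ is a tuple $\p=(p^1,\dots,p^d)$ of coordinate vectors $p^k\in\CC^{V(G)}$. Its vector of squared edge lengths is
\[
m_{d,G}(\p):=\Big(\sum_{k=1}^d (p^k_e)^2\Big)_{e\in E}.
\]
The \emph{measurement variety} $M_{d,G}\subseteq\CC^E$ is the Zariski closure of the image of $m_{d,G}$. Its dimension $r_d(G)$ is the rank of the \emph{$d$-dimensional rigidity matroid} of $G$. A set $F\subseteq E$ is independent in this matroid when $M_{d,G}$ projects onto a dense subset of $\CC^F$.
\end{definition}

\begin{definition}\label{def:rec}
Let $G$ be a graph on $E$ without isolated vertices. It is \emph{fully reconstructible} in $\CC^d$ if every graph $H$ on $E$ without isolated vertices and with $M_{d,H}=M_{d,G}$ is the same as $G$.

It is \emph{strongly reconstructible} in $\CC^d$ if the same conclusion holds for every graph $H$ on $E$ with $|V(H)|=|V(G)|$ and $M_{d,H}=M_{d,G}$.
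\end{definition}

\begin{remark}
Call $\p$ \emph{generic} if its coordinates are algebraically independent over $\QQ$. The rational polynomials that vanish at $m_{d,G}(\p)$ are then exactly those that vanish on $M_{d,G}$, and they define this variety. So two generic frameworks with the same edge lengths have the same measurement variety. Conversely, two graphs with the same measurement variety have generic complex frameworks with the same edge lengths. Thus Definition~\ref{def:rec} agrees with the definition by unlabeled edge lengths; see \cite[Section 2]{GGJ}.
\end{remark}

\subsection{Results}

Our main result is the following.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $G$ and $H$ be graphs on $E$ with $M_{d,G}=M_{d,H}$. Then $M_{D,G}=M_{D,H}$ for every $D\ge d$.

Consequently, a graph that is fully (resp.\ strongly) reconstructible in $\CC^D$ is fully (resp.\ strongly) reconstructible in $\CC^d$ for every $1\le d\le D$.
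\end{theorem}
\end{mdframed}

There is no assumption on the rigidity, connectivity or number of vertices of either graph. The conclusion cannot be extended to $D<d$. For $d\ge2$, the graph $K_{d+1}$ and a matching with the same number of edges both have measurement variety $\CC^E$ in dimension $d$. In dimension $d-1$ only the matching does.

\begin{corollary}
The variety $M_{d,G}$ determines the $D$-dimensional rigidity matroid of $G$ for every $D\ge d$.
\end{corollary}

Our second result answers \cite[Question 4.9]{GGJ}.

\begin{mdframed}
\begin{theorem}\label{thm:edge}
Let $d\ge1$, and let $G$ be fully (resp.\ strongly) reconstructible in $\CC^d$. Let $u,v$ be distinct non-adjacent vertices of $G$ with $r_d(G+uv)=r_d(G)$. Then $G+uv$ is fully (resp.\ strongly) reconstructible in $\CC^d$.
\end{theorem}
\end{mdframed}

For full reconstructibility the rank condition is also necessary. If it fails, then $M_{d,G+uv}=M_{d,G}\times\CC$, which is also the variety of the disjoint union of $G$ and an edge.

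\begin{mdframed}
\begin{theorem}\label{thm:bip}
Let $d\ge2$, $1\le a\le b$ and $b\ge2$. Then $K_{a,b}$ is fully reconstructible in $\CC^d$ if and only if
\[
a\ge d+2,\qquad\text{or}\qquad a=d+1\ \text{ and }\ b>\binom{d+1}{2}.
\]
\end{theorem}
\end{mdframed}

The new part is the case $a\ge d+2$. It includes the graphs $K_{d+2,d+2}$, which are not even rigid in $\RR^d$ when $d\ge4$. The theorem of \cite{BG} is the case $d=3$, $a=b=5$.

\section{Measurement Varieties}

In this section we set up stresses and dual varieties for an arbitrary quadratic map. The material is standard in the case of graphs \cite{Con,GHT,Gar}.

\begin{definition}
Let $U$ and $W$ be finite-dimensional complex vector spaces. A \emph{quadratic map} $f:U\to W$ is a map $f(x)=\beta(x,x)$, where $\beta:U\times U\to W$ is symmetric and bilinear. Define $f_d:U^d\to W$ by
\[
f_d(p^1,\dots,p^d):=f(p^1)+\dots+f(p^d),
\]
and let $M_d(f)$ be the Zariski closure of its image. This is an irreducible cone.

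A point $\p\in U^d$ is \emph{regular} if the differential of $f_d$ at $\p$ has rank $\dim M_d(f)$. The regular points form a non-empty Zariski open set.
\end{definition}

For a graph $G$ on $E$, take $U=\CC^{V(G)}$, $W=\CC^E$ and $f(x)=(x_e^2)_{e\in E}$. Then $f_d=m_{d,G}$ and $M_d(f)=M_{d,G}$.

\begin{definition}
For $\omega\in W^*$, the \emph{stress form} $\Omega^f_\omega$ is the symmetric bilinear form $\omega\circ\beta$ on $U$. The \emph{stress space} $S_f(\p)\subseteq W^*$ is the annihilator of the image of the differential of $f_d$ at $\p$.
\end{definition}

That differential is $(\xi^1,\dots,\xi^d)\mapsto2\sum_k\beta(p^k,\xi^k)$. Therefore
\begin{equation}\label{eq:stress}
S_f(\p)=\{\omega\in W^*:\ \Omega^f_\omega(p^k,\cdot)=0\text{ for }k=1,\dots,d\}.
\end{equation}
For a graph, $\Omega^f_\omega(x,y)=\sum_e\omega_ex_ey_e$ is the usual stress matrix.

Suppose that $\p$ is regular and that $s=f_d(\p)$ is a smooth point of $M=M_d(f)$. Then the image of the differential is a subspace of $T_sM$ of full dimension. So it equals $T_sM$, and
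\begin{equation}\label{eq:conormal}
S_f(\p)=(T_sM)^\perp .
\end{equation}

\begin{definition}
Let $f:U\to W$ and $g:U'\to W$ be quadratic maps with $M_d(f)=M_d(g)=M$. Points $\p\in U^d$ and $\q\in(U')^d$ are \emph{matched} if both are regular and $f_d(\p)=g_d(\q)$ is a smooth point of $M$.
\end{definition}

By \eqref{eq:conormal}, matched points have the same stress space. The next lemma says that we may impose open conditions on both of them.

\begin{lemma}\label{lem:match}
Suppose that $M_d(f)=M_d(g)$, and let $B\subseteq(U')^d$ be a non-empty Zariski open set. Then there is a non-empty Zariski open subset of $U^d$, each point of which is matched with some point of $B$.
\end{lemma}
\begin{proof}
The image under $g_d$ of the set of regular points of $B$ is constructible and dense in $M=M_d(g)$. So it contains a non-empty Zariski open set $M_0$ of smooth points of $M$. Since $f_d$ has dense image in $M$, the open set $f_d^{-1}(M_0)$ is non-empty. Its regular points have the required property.
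\end{proof}

For an irreducible cone $M\subseteq W$, the \emph{dual variety} $M^*\subseteq W^*$ is the Zariski closure of the union of the spaces $(T_sM)^\perp$ over the smooth points $s$ of $M$.

\begin{lemma}\label{lem:dual}
Let $Z$ be any Zariski dense set of regular points of $f_d$. Then $M_d(f)^*$ is the Zariski closure of $\bigcup_{\p\in Z}S_f(\p)$. In particular, $S_f(\p)\subseteq M_d(f)^*$ for every regular $\p$.
\end{lemma}
\begin{proof}
The spaces $S_f(\p)$ form an algebraic vector bundle over the set of regular points. The part of this bundle over $Z$ is Zariski dense in it. So the closure of its projection to $W^*$ does not depend on $Z$.

Take $Z$ to be the set of regular points that map to smooth points of $M=M_d(f)$. By \eqref{eq:conormal}, the union is then the union of the spaces $(T_sM)^\perp$ over a dense set of smooth points. These spaces form a vector bundle over the smooth locus, so the same density argument shows that the closure is $M^*$. For the last statement, take $Z$ to be the set of all regular points.
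\end{proof}

\section{Changing the Dimension}

We first introduce the invariant that we will extract from a measurement variety.

\subsection{Systems of forms}

\begin{definition}
Let $S$ and $U$ be finite-dimensional vector spaces. A \emph{system} $B$ on $U$, indexed by $S$, is a family $(B_\omega)_{\omega\in S}$ of symmetric bilinear forms on $U$ that depends linearly on $\omega$. Its \emph{kernel} is
\[
K:=\{x\in U:\ B_\omega(x,\cdot)=0\text{ for all }\omega\in S\}.
\]
Put $\bar U:=U/K$, and write $\bar x$ for the class of $x$. Each $B_\omega$ induces a linear map $\bar B_\omega:\bar U\to\bar U^*$.

Two systems $B$ on $U$ and $B'$ on $U'$, indexed by the same $S$, are \emph{equivalent} if there are linear isomorphisms $\varphi:\bar U\to\bar U'$ and $\chi:\bar U^*\to(\bar U')^*$ such that
\[
\chi\circ\bar B_\omega=\bar B'_\omega\circ\varphi\qquad\text{for all }\omega\in S .
\]
We write $B^{\oplus d}$ for the system on $U^d$ given by $(\xi,\eta)\mapsto\sum_kB_\omega(\xi^k,\eta^k)$.
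\end{definition}

\begin{lemma}\label{lem:pull}
Let $\pi:U\to T$ be a surjective linear map and let $C$ be a system on $T$. Then the system $B_\omega(x,y):=C_\omega(\pi x,\pi y)$ is equivalent to $C$.
\end{lemma}
\begin{proof}
Since $\pi$ is onto, the kernel of $B$ is the preimage of the kernel of $C$. So $\pi$ induces an isomorphism $\varphi:\bar U\to\bar T$, and $\bar B_\omega=\varphi^*\circ\bar C_\omega\circ\varphi$. Take $\chi=(\varphi^*)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $B^{\oplus d}$ and $(B')^{\oplus d}$ are equivalent for some $d\ge1$, then $B$ and $B'$ are equivalent.
\end{lemma}
\begin{proof}
Choose a basis $\omega_1,\dots,\omega_t$ of $S$. The maps $\bar B_{\omega_i}:\bar U\to\bar U^*$ form a representation $R(B)$ of the quiver with two vertices and $t$ parallel arrows. An equivalence of systems is precisely an isomorphism of these representations.

The kernel of $B^{\oplus d}$ is $K^d$, so $R(B^{\oplus d})\cong R(B)^{\oplus d}$, and likewise for $B'$. By the Krull--Schmidt theorem (Theorem~\ref{thm:ks}), each indecomposable representation has the same multiplicity in $R(B)^{\oplus d}$ as in $R(B')^{\oplus d}$. Dividing these multiplicities by $d$ gives $R(B)\cong R(B')$.
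\end{proof}

\subsection{The second fundamental form}

Let $s$ be a smooth point of a variety $M\subseteq W$, and let $\omega\in(T_sM)^\perp$. The restriction of $\omega$ to $M$ has a critical point at $s$. Its Hessian at $s$ is therefore a symmetric bilinear form on $T_sM$ that does not depend on local coordinates. Let $\mathrm{II}_\omega$ be one half of this Hessian. The system $\mathrm{II}$, indexed by $(T_sM)^\perp$, is the \emph{second fundamental form} of $M$ at $s$. It depends only on $M$ and $s$.

\begin{proposition}\label{prop:system}
Suppose that $M_d(f)=M_d(g)$, and let $\p$ and $\q$ be matched, with common stress space $S$. Then the systems $(\Omega^f_\omega)_{\omega\in S}$ and $(\Omega^g_\omega)_{\omega\in S}$ are equivalent.
\end{proposition}
\begin{proof}
Let $M=M_d(f)$ and $s=f_d(\p)$. Let $\pi:U^d\to T_sM$ be the differential of $f_d$ at $\p$, which is onto. Fix $\omega\in S=(T_sM)^\perp$. We compute the Hessian of $\omega\circ f_d$ at $\p$ in two ways.

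First, $\omega\circ f_d$ is the quadratic form $(x^1,\dots,x^d)\mapsto\sum_k\Omega^f_\omega(x^k,x^k)$. So its Hessian at every point is $2(\Omega^f_\omega)^{\oplus d}$.

Second, $f_d$ maps a neighborhood of $\p$ holomorphically into the smooth locus of $M$. In the chain rule for the Hessian of $(\omega|_M)\circ f_d$, the term with second derivatives of $f_d$ vanishes, because $\omega|_M$ is critical at $s$. So the Hessian is $2\,\mathrm{II}_\omega(\pi\,\cdot,\pi\,\cdot)$.

Comparing the two, we obtain
\[
(\Omega^f_\omega)^{\oplus d}(\xi,\eta)=\mathrm{II}_\omega(\pi\xi,\pi\eta)\qquad\text{for all }\omega\in S\text{ and }\xi,\eta\in U^d .
\]
By Lemma~\ref{lem:pull}, $(\Omega^f)^{\oplus d}$ is equivalent to $\mathrm{II}$. The same holds for $(\Omega^g)^{\oplus d}$, using $\q$ in place of $\p$. Now apply Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{Adding a coordinate}

We can now prove the general form of our main theorem.

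\begin{theorem}\label{thm:quad}
Let $f:U\to W$ and $g:U'\to W$ be quadratic maps, and let $d\ge1$. If $M_d(f)=M_d(g)$, then $M_{d+1}(f)=M_{d+1}(g)$.
\end{theorem}
\begin{proof}
Let $O\subseteq U^d\times U$ and $O'\subseteq(U')^d\times U'$ be the sets of regular points of $f_{d+1}$ and $g_{d+1}$. Put
\[
Z:=\{\z\in O:\ S_f(\z)\subseteq M_{d+1}(g)^*\}.
\]
We claim that $Z$ is Zariski dense in $U^{d+1}$.

The projections $A\subseteq U^d$ of $O$ and $A'\subseteq(U')^d$ of $O'$ are non-empty Zariski open sets. By Lemma~\ref{lem:match}, there is a non-empty Zariski open set $A_0\subseteq A$, each point of which is matched with a point of $A'$. Fix $\p\in A_0$, a matched point $\q\in A'$, and their common stress space $S$.

Proposition~\ref{prop:system} gives an equivalence $(\varphi,\chi)$ between the systems $\Omega^f$ and $\Omega^g$ indexed by $S$. Suppose that $x\in U$ and $y\in U'$ satisfy $\bar y=\varphi(\bar x)$. Then $\bar\Omega^g_\omega\bar y=\chi(\bar\Omega^f_\omega\bar x)$ for all $\omega\in S$. By \eqref{eq:stress} and the injectivity of $\chi$,
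\begin{equation}\label{eq:same}
S_f(\p,x)=\{\omega\in S:\bar\Omega^f_\omega\bar x=0\}
=\{\omega\in S:\bar\Omega^g_\omega\bar y=0\}=S_g(\q,y).
\end{equation}

The sets $X:=\{x:(\p,x)\in O\}$ and $Y:=\{y:(\q,y)\in O'\}$ are Zariski open, and they are non-empty because $\p\in A$ and $\q\in A'$. A surjective linear map is open, so the image $\bar Y$ of $Y$ in $\bar U'$ is a non-empty open set. Hence
\[
X_0:=\{x\in X:\ \varphi(\bar x)\in\bar Y\}
\]
is a non-empty Zariski open subset of $U$. For $x\in X_0$, choose $y\in Y$ with $\bar y=\varphi(\bar x)$. The point $(\q,y)$ is regular, so \eqref{eq:same} and Lemma~\ref{lem:dual} give $S_f(\p,x)\subseteq M_{d+1}(g)^*$. Thus $\{\p\}\times X_0\subseteq Z$.

It follows that the Zariski closure of $Z$ contains $\{\p\}\times U$ for every $\p\in A_0$. This proves the claim.

Applying Lemma~\ref{lem:dual} to $Z$, we get $M_{d+1}(f)^*\subseteq M_{d+1}(g)^*$. The reverse inclusion follows by exchanging $f$ and $g$. By biduality (Theorem~\ref{thm:bidual}), $M_{d+1}(f)=M_{d+1}(g)$.
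\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Theorem~\ref{thm:quad} by induction on $D$.

For the second, let $G$ be fully (resp.\ strongly) reconstructible in $\CC^D$, and let $d\le D$. Let $H$ be a graph on $E$ without isolated vertices (resp.\ with $|V(G)|$ vertices) such that $M_{d,H}=M_{d,G}$. Then $M_{D,H}=M_{D,G}$, so $H$ is the same as $G$.
\end{proof}

\begin{remark}
Let $E$ be a set of positions in a matrix, and take $f(x,y)=(x_iy_j)_{(i,j)\in E}$. Then $M_r(f)$ is the closure of the set of partial matrices on $E$ that have a completion of rank at most $r$. By Theorem~\ref{thm:quad}, two observation patterns that have the same variety in rank $r$ have the same variety in every higher rank. The same holds for symmetric and skew-symmetric completion.
\end{remark}

\section{Adding an Edge}

The following lemma says that the position of one dependent edge is determined by the variety, once the rest of the graph is known. It does not assume that $G$ is reconstructible.

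\begin{lemma}\label{lem:edge}
Let $G$ be a graph on $E$, and let $uv$ and $u'v'$ be pairs of distinct non-adjacent vertices of $G$. Regard $G+uv$ and $G+u'v'$ as graphs on $E\cup\{e\}$, where $e$ labels the new edge. Suppose that
\[
r_d(G+uv)=r_d(G)\qquad\text{and}\qquad M_{d,G+uv}=M_{d,G+u'v'} .
\]
Then $\{u,v\}=\{u',v'\}$.
\end{lemma}
\begin{proof}
First let $d=1$. The $1$-dimensional rigidity matroid is the cycle matroid, so the two graphs have the same cycles. By the rank condition, $G$ contains a path $P$ from $u$ to $v$. Then $P\cup\{e\}$ is a cycle of $G+uv$, and hence of $G+u'v'$. So $u'$ and $v'$ are the ends of $P$.

Now let $d\ge2$, and suppose that $\{u,v\}\ne\{u',v'\}$. For a configuration $\p$, let $\p(w)\in\CC^d$ be the position of the vertex $w$. Each of the following conditions holds on a non-empty Zariski open set of configurations:
\begin{enumerate}
\item $\p$ is regular for $G$;
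\item the squared length of $uv$ is not zero;
\item $\p(u)-\p(v)$ and $\p(u')-\p(v')$ are linearly independent.
\end{enumerate}
By Lemma~\ref{lem:match}, we can choose such a configuration $\p$ of $G+uv$ that is matched with a configuration $\q$ of $G+u'v'$.

The stress space of $G$ at $\p$ has dimension $|E|-r_d(G)$, and that of $G+uv$ has dimension one more. The stresses of $G+uv$ that vanish on $e$ are exactly those of $G$. So $G+uv$ has a stress $\omega$ at $\p$ with $\omega_e=1$. Since $\p$ and $\q$ are matched, $\omega$ is also a stress of $G+u'v'$ at $\q$.

Let $\Omega(x,y):=\sum_{h\in E}\omega_hx_hy_h$ be the part of the stress form that comes from $G$. Let $x$ be any linear combination of the coordinate vectors of $\p$, and $y$ any linear combination of those of $\q$. By \eqref{eq:stress}, for all $z\in\CC^{V(G)}$,
\begin{align}
\Omega(x,z)+\big(x(u)-x(v)\big)\big(z(u)-z(v)\big)&=0,\label{eq:e1}\\
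\Omega(y,z)+\big(y(u')-y(v')\big)\big(z(u')-z(v')\big)&=0.\label{eq:e2}
\end{align}
By (3), we can choose $x$ with $x(u)=x(v)$ and $x(u')\ne x(v')$. The squared length of $u'v'$ in $\q$ equals that of $uv$ in $\p$. So by (2), we can choose $y$ with $y(u')\ne y(v')$.

Taking $z=y$ in \eqref{eq:e1} gives $\Omega(x,y)=0$. Taking $z=x$ in \eqref{eq:e2} gives $\Omega(y,x)\ne0$. This contradicts the symmetry of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $G$ be a graph on $E$, and label $uv$ by $e$. Let $H$ be a graph on $E\cup\{e\}$ with $M_{d,H}=M_{d,G+uv}$. We assume that $H$ has no isolated vertices (resp.\ has $|V(G)|$ vertices). Projecting to $\CC^E$ gives $M_{d,H-e}=M_{d,G}$, and so $r_d(H)=r_d(H-e)$.

If an end of $e$ had degree one in $H$, then the length of $e$ could be varied independently of the others, and we would have $r_d(H)=r_d(H-e)+1$. So deleting $e$ creates no isolated vertex. It also leaves the number of vertices unchanged. Thus, in either case, $H-e$ is the same as $G$.

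After identifying these graphs, we have $H=G+u'v'$ for some non-adjacent pair $u',v'$. By Lemma~\ref{lem:edge}, $H=G+uv$.
\end{proof}

\section{Complete Bipartite Graphs}

Until the end of the proof of Proposition~\ref{prop:bip}, let $d\ge2$, and let $I$ and $J$ be sets of sizes $a,b\ge d+2$. Let $G=K_{a,b}$ be the complete bipartite graph on $E=I\times J$, and let $H$ be a graph on $E$ with $M_{d,H}=M_{d,G}$. A \emph{rectangle} is a set $\{i,i'\}\times\{j,j'\}$ with $i\ne i'$ and $j\ne j'$. The rectangles are the $4$-cycles of $G$.

Fix any $(i_0,j_0)\in E$. Define a linear map $\Delta$ from $\CC^E$ to the space of $(a-1)\times(b-1)$ matrices by
\[
\Delta(s)_{ij}:=s_{ij}-s_{ij_0}-s_{i_0j}+s_{i_0j_0}\qquad(i\ne i_0,\ j\ne j_0).
\]
For a configuration $\p$ of $G$, we have
\[
\Delta(m_{d,G}(\p))_{ij}=-2\,\big(\p(i)-\p(i_0)\big)\cdot\big(\p(j)-\p(j_0)\big).
\]
So the closure of $\Delta(M_{d,G})$ is the variety $R_d$ of all matrices of rank at most $d$.

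For $x\in\CC^{V(H)}$, put $Q(x):=\Delta(m_{1,H}(x))$. This is a matrix of quadratic forms in $x$.

\begin{lemma}\label{lem:rankone}
The entries of $Q$ are linearly independent, and $Q(x)$ has rank at most one for every $x$.
\end{lemma}
\begin{proof}
Since $M_{d,H}=M_{d,G}$, the sums of $d$ values of $Q$ form a dense subset of $R_d$. As $R_d$ spans the space of matrices, so do the values of $Q$. This is the first statement.

Let $\rho_k$ be the largest rank of a sum of $k$ values of $Q$. Then $\rho_1\le\rho_2\le\dots\le\rho_d=d$. We show that $\rho_{k+1}>\rho_k$ for $1\le k<d$, which forces $\rho_1\le1$.

Let $A$ be a sum of $k$ values of $Q$ with rank $\rho=\rho_k$. We have $\rho\le d<\min(a-1,b-1)$. After a change of bases, $A$ has an identity block of size $\rho$ in its upper left corner and zeros elsewhere. Since the values of $Q$ span, some value $Q(x)$ has, in these bases, a non-zero entry $c$ in position $(\rho+1,\rho+1)$. The leading minor of size $\rho+1$ of
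\[
A+tQ(x)=A+Q(\sqrt t\,x)
\]
is $ct+O(t^2)$. It is non-zero for small $t\ne0$, so $\rho_{k+1}>\rho$.
\end{proof}

\begin{lemma}\label{lem:rect}
Every rectangle is the edge set of a $4$-cycle of $H$.
\end{lemma}
\begin{proof}
Since $(i_0,j_0)$ was arbitrary, we may take the rectangle to be $\{i,i_0\}\times\{j,j_0\}$. Choose $i'\notin\{i,i_0\}$ and $j'\notin\{j,j_0\}$. By Lemma~\ref{lem:rankone},
\[
Q_{ij}Q_{i'j'}=Q_{ij'}Q_{i'j}
\]
as polynomials in $x$. If $Q_{ij}$ were irreducible, it would be a scalar multiple of $Q_{ij'}$ or of $Q_{i'j}$, contrary to linear independence. So $Q_{ij}$ is a product of two linear forms, and has rank at most two as a quadratic form.

On the other hand, $Q_{ij}=\sum_e\pm x_e^2$, where $e$ runs over the rectangle. Four edges of a simple graph form a forest, a triangle with one further edge, or a $4$-cycle.

If they form a forest, then the four linear forms $x_e$ are independent, and $Q_{ij}$ has rank four.

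If they contain a triangle, then there are independent linear forms $\alpha,\beta,\gamma$ and signs $\varepsilon_1,\dots,\varepsilon_4$ with
\[
Q_{ij}=\varepsilon_1\alpha^2+\varepsilon_2\beta^2+\varepsilon_3(\alpha+\beta)^2+\varepsilon_4\gamma^2 .
\]
The determinant of this ternary form is $\varepsilon_4(\varepsilon_1\varepsilon_2+\varepsilon_1\varepsilon_3+\varepsilon_2\varepsilon_3)$, an odd integer. So $Q_{ij}$ has rank three.

Only the $4$-cycle remains.
\end{proof}

\begin{proposition}\label{prop:bip}
If $d\ge2$ and $a,b\ge d+2$, then $K_{a,b}$ is fully reconstructible in $\CC^d$.
\end{proposition}
\begin{proof}
Let $H$ be as above, without isolated vertices. Note that $a,b\ge4$.

Suppose that two edges $(i,j)$ and $(i',j)$ were disjoint in $H$. By Lemma~\ref{lem:rect}, for every $j'\in J$ the edges $(i,j')$ and $(i',j')$ would form a perfect matching of the same four vertices. This would give $b\ge4$ different perfect matchings of a four-element set, which has only three. So any two edges of a column $I\times\{j\}$ meet in $H$. By symmetry, so do any two edges of a row $\{i\}\times J$.

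In a simple graph, four or more pairwise intersecting edges have a common vertex. So row $i$ is a star of $H$ with some center $u_i$, and column $j$ is a star with some center $v_j$. If two of these $a+b$ centers coincided, then three edges of some rectangle would meet at one vertex, contrary to Lemma~\ref{lem:rect}. Hence the centers are distinct, and the edge $(i,j)$ of $H$ joins $u_i$ to $v_j$. As $H$ has no isolated vertices, it is the same as $G$.
\end{proof}

The remaining cases of the classification rest on two known facts.

\begin{theorem}\label{thm:known}
Let $d\ge2$ and $a\le b$.
\begin{enumerate}
\item \textup{(Bolker and Roth \cite{BR})} If $a\le d$, or if $a=d+1$ and $b\le\binom{d+1}{2}$, then $r_d(K_{a,b})=ab$.
\item \textup{(Connelly, Gortler and Theran \cite{CGT})} If $a\ge d+1$ and $a+b>\binom{d+2}{2}$, then $K_{a,b}$ is generically globally rigid in $\RR^d$.
\end{enumerate}
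\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The case $a\ge d+2$ is Proposition~\ref{prop:bip}. If $a=d+1$ and $b>\binom{d+1}{2}$, then $a+b>\binom{d+2}{2}$, so Theorem~\ref{thm:known}(2) and Theorem~\ref{thm:ggj} apply.

In all other cases, Theorem~\ref{thm:known}(1) gives $M_{d,K_{a,b}}=\CC^E$. This is also the measurement variety of a matching with $ab\ge2$ edges, which is not isomorphic to $K_{a,b}$.
\end{proof}

\appendix

\section{Algebraic Preliminaries}\label{sec:app}

All varieties are complex. We use the following standard facts; see \cite{Harris}. The smooth points of an irreducible variety form a non-empty Zariski open set, which is a complex manifold. The image of a Zariski open set under a polynomial map is constructible, and a dense constructible subset of an irreducible variety contains a non-empty Zariski open set. The largest rank of the differential of a polynomial map on a vector space is the dimension of the closure of its image.

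\begin{theorem}[Biduality; {\cite[Chapter 1]{GKZ}}]\label{thm:bidual}
If $M$ is an irreducible closed cone in a finite-dimensional complex vector space $W$, then $(M^*)^*=M$.
\end{theorem}

This is usually stated for projective varieties. The two additional cones, $\{0\}$ and $W$, are dual to $W^*$ and $\{0\}$.

A \emph{representation} of the quiver with two vertices and $t$ parallel arrows is a pair of finite-dimensional vector spaces with $t$ linear maps from the first to the second. An isomorphism is a pair of linear isomorphisms that intertwines these maps. Such representations are the finite-dimensional modules over the path algebra of the quiver.

\begin{theorem}[Krull--Schmidt; {\cite[Chapters II and III]{ARS}}]\label{thm:ks}
Every representation is a finite direct sum of indecomposable representations. The isomorphism classes of the summands, with their multiplicities, are uniquely determined.
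\end{theorem}

\end{document}
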